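# Finite time blow-up for the heat and moisture transport system in porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional equations of mass and energy transport in a porous medium under the laws of Darcy and Fourier. Suppose that heating changes the pressure and that compression changes the temperature. We prove that there are a positive mobility and a positive heat conductivity, both real analytic functions of the state, for which a smooth solution of arbitrarily small amplitude becomes discontinuous in finite time. The equation of state, the phase change rate and the Robin boundary conditions may be prescribed. The result covers every stable fluid with thermal expansion, the equilibrium model of hygroscopic materials, and the textile model of Li, Sun and Wang once the work of the pressure is included. Without that work, the singularity cannot occur in the textile model.

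## 1. Introduction

The transport of heat and moisture in textiles and building materials, and the non-isothermal flow of a fluid through rock, are governed by the conservation of mass and energy. Mass is driven by the gradient of the pressure $p$. Energy is conducted along the gradient of the temperature $\theta$ and is carried by the moving mass. In a slab,

$$
\begin{cases}
M(p,\theta)_t=(m\,p_x)_x+Q_1,\\
E(p,\theta)_t=(h\,m\,p_x+\kappa\,\theta_x)_x+Q_2 .
\end{cases}\tag{1.1}
$$

Here $M$ and $E$ are the densities of mass and energy, $h$ is the specific enthalpy, and $Q=(Q_1,Q_2)$ describes phase change. These are given functions of $(p,\theta)$. The mobility $m>0$ and the conductivity $\kappa>0$ are empirical functions of $(p,\theta)$, which vary from one material to another.

For an ideal vapor of density $\rho$ in a fibrous batting, $p=\rho\theta$, and (1.1) takes the nondimensional form

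$$
\begin{cases}
\rho_t-(k\rho(\rho\theta)_x)_x=-\Gamma,\\
(\rho\theta+\sigma\theta)_t-\gamma(k\rho\theta(\rho\theta)_x)_x-(\kappa\theta_x)_x=\lambda\Gamma ,
\end{cases}\qquad 0<x<1. \tag{1.2}
$$

Here $\Gamma=\rho\sqrt\theta-p_s(\theta)$ is the Hertz–Knudsen rate with $p_s$ smooth, $k=m/\rho$ is the ratio of permeability to viscosity, and $\sigma,\lambda$ are positive constants. The number $\gamma>1$ is the ratio of the specific heats. Setting $\gamma=1$ amounts to neglecting the work of the pressure. The usual boundary conditions are

$$
(-1)^i k\rho(\rho\theta)_x=\alpha^i(\rho-\bar\rho^i),\qquad (-1)^i\kappa\theta_x=\beta^i(\theta-\bar\theta^i)\qquad\text{at }x=i\in\{0,1\}, \tag{1.3}
$$

with positive constants $\alpha^i,\beta^i,\bar\rho^i,\bar\theta^i$.

Li, Sun and Wang [11] proved the global existence of weak solutions of (1.2)–(1.3) for $\gamma=1$, $k=1$ and $\kappa=\kappa_1+\kappa_2\rho^2$. Multicomponent and three-dimensional models were treated in [9, 10], and finite element error estimates were obtained in [7]. For general coefficients, Beneš and Zeman [2] proved the existence of strong solutions on a short time interval. They also pointed out that the arguments of [9, 11] depend on the particular structure of the textile model.

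By Amann's theory [1], a classical solution can be continued as long as it stays in a compact set of states and is uniformly Hölder continuous. The basic question is therefore whether (1.1) preserves the continuity of bounded solutions, as a scalar equation does for all positive coefficients.

Global regularity has recently been proved for two other physical systems with two unknowns: the Shigesada–Kawasaki–Teramoto system [3] and the ternary Maxwell–Stefan system [4]. In the opposite direction, singular solutions of quasilinear parabolic systems were constructed by Stará, John and Malý [13] in dimension at least three, and by Mooney [12] with four unknowns in dimension two. In those examples a whole tensor of coefficients is chosen to fit the solution. In (1.1) the thermodynamics is prescribed, there is no Soret or Dufour flux, and only two positive scalars are free.

The objective of this paper is to show that (1.1) can nevertheless form singularities, and to identify the coupling responsible. Conduction at fixed mass can raise the maximum of the pressure, and compression can raise the maximum of the temperature. We arrange these effects in a cycle which repeats on smaller and smaller intervals without loss of amplitude.

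The main device is to regard $x\mapsto(p,\theta)$ as a moving plane curve. If the motion of the curve is prescribed and $x$ is taken as the unknown, the equations become linear. Three auxiliary ideas are borrowed. Coefficients are recovered from an injective self-similar solution, as in [12]. An underdetermined equation is inverted locally, in the spirit of Gromov [5]. A periodic operator is inverted by a Fourier–Laplace transform, as in Taubes [14].

## 2. The main result

Write $v=(p,\theta)$. Let $M,E,h$ be smooth on an open set $\mathcal G\subset\mathbb R^2$. By a *material law* we mean a pair $(m,\kappa)$ of smooth positive functions on $\mathcal G$. The capacity matrix is

$$
\begin{pmatrix}c_{11}&c_{12}\\ c_{21}&c_{22}\end{pmatrix}
=\begin{pmatrix}M_p&M_\theta\\ E_p-hM_p&E_\theta-hM_\theta\end{pmatrix}.
$$

Our only hypothesis is that, at some state $v_*\in\mathcal G$,

$$
c_{11}>0,\qquad c_{22}>0,\qquad 0<c_{12}c_{21}<c_{11}c_{22}. \tag{2.1}
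$$

Near $v_*$ the diffusion matrix $\mathcal A=(c_{ij})^{-1}\operatorname{diag}(m,\kappa)$ then has real, distinct, positive eigenvalues for every material law. We consider boundary conditions

$$
v_x=b^i(v)\quad\text{at }x=i\in\{0,1\}, \tag{2.2}
$$

with smooth $b^i$. They include (1.3) and the case of insulated walls. We set

$$
\mathbb H=\{(x,t):t\le0\}\setminus\{(0,0)\},\qquad \varrho(x,t)=(x^4+t^2)^{1/4}.
$$

**Definition 2.1 (Blow-up).** *A solution $v\in C^\infty([0,1]\times[0,T))$ blows up at $(x_0,T)$ if it takes values in a compact subset of $\mathcal G$, extends continuously to $[0,1]\times[0,T]\setminus\{(x_0,T)\}$, and neither $p(\cdot,T)$ nor $\theta(\cdot,T)$ has a one-sided limit at $x_0$.*

**Theorem 2.1.** *Assume (2.1), and let $\mathcal U\subset\mathcal G$ be any open neighborhood of $v_*$. There is a material law with the following properties.*

*(i) The system (1.1) with $Q=0$ has a smooth solution $v^\sharp:\mathbb H\to\mathcal U$ such that $v^\sharp(\Lambda x,\Lambda^2t)=v^\sharp(x,t)$ for some $\Lambda\in(0,1)$. Neither component of $v^\sharp(\cdot,0)$ is constant on either half-line.*

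*(ii) For all smooth $Q,b^0,b^1$, the problem (1.1), (2.2) has a solution with values in $\mathcal U$ which blows up at $(\frac12,T)$ for some $T<\infty$. Moreover, for some $\nu>0$,*

$$
|v(x,t)-v^\sharp(x-\tfrac12,t-T)|\le C\varrho(x-\tfrac12,t-T)^\nu .
$$

*The law can be chosen to coincide with any given law outside $\mathcal U$. Alternatively, it can be chosen so that $\ln m$ and $\ln\kappa$ are polynomials.*

Condition (2.1) holds in the standard situations.

* For a fluid of density $\rho(p,\theta)$ in a solid of heat capacity $\sigma\ge0$, we have $M=\rho$ and $E=\rho h-p+\sigma\theta$. The Gibbs relation gives $c_{12}c_{21}=\theta\rho_\theta^2/\rho$ and $\det(c_{ij})=\rho_p(\rho c_v+\sigma)$. Thus (2.1) holds for every stable fluid ($\rho_p,c_v>0$) at every state where $\rho_\theta\neq0$.
* In the equilibrium model of a hygroscopic material, which goes back to Henry [6], $M$ is a sorption isotherm with $M_p>0>M_\theta$, $E=\sigma\theta$ with $\sigma>0$, and $h>0$ is the latent heat. Then $c_{12}c_{21}=-hM_pM_\theta>0$ and $\det(c_{ij})=\sigma M_p>0$.

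For the textile model, the dividing value is $\gamma=1$.

**Theorem 2.2.** *Consider (1.2)–(1.3) with smooth positive $k(\rho,\theta)$ and $\kappa(\rho,\theta)$.*

*(a) If $\gamma>1$, there are $k,\kappa$ for which a smooth solution blows up at $(\frac12,T)$. One may take $k=1$ and $\kappa=\kappa_1+\kappa_2\rho^2$ outside an arbitrarily small neighborhood of any given state.*

*(b) If $\gamma=1$, there are no such $k,\kappa$. If a smooth solution on $[0,T)$ stays in a compact subset of $(0,\infty)^2$, then $\theta(\cdot,t)$ is Hölder continuous on compact subsets of $(0,1)$, uniformly for $T/2\le t<T$.*

Our solutions are also planar solutions in every higher dimension. The material law is constructed in the proof. We make no claim about constant coefficients or a particular measured law, nor about the stability of the singularity.

In the following sections, $D(x,t)=(\Lambda x,\Lambda^2t)$, and a function $u$ on $\mathbb H$ has *degree* $d$ if $u\circ D=\Lambda^du$. The quotient $\mathbb A=\mathbb H/D$ is a compact annulus. Its boundary circles come from the half-lines $\{t=0,\ \pm x>0\}$. We write $u\wedge u'=u_1u_2'-u_2u_1'$, and denote by $c,C$ positive constants independent of the small parameters $\delta,\eta,\tau$.

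## 3. Construction of approximate solutions

Evaluate the $c_{ij}$ at $v_*$, and put

$$
\varepsilon=\Big(\frac{c_{12}c_{21}}{c_{11}c_{22}}\Big)^{1/2}\in(0,1),\qquad c_0=-\frac{\varepsilon c_{11}}{c_{12}},\qquad v=v_*+\eta\,(f,c_0g),\qquad V=(f,g).
$$

With $a=m/c_{11}$ and $b=\kappa/c_{22}$, the system (1.1) with $Q=0$ is equivalent to

$$
N^\eta(V)_t=\big(af_x\,(1,H^\eta(V))+bg_x\,(0,1)\big)_x, \tag{3.1}
$$

where

$$
N^\eta=\Big(\frac{M-M_*}{\eta c_{11}},\ \frac{E-E_*-h_*(M-M_*)}{\eta c_0c_{22}}\Big),\qquad H^\eta=\frac{c_{11}(h-h_*)}{c_0c_{22}} .
$$

These functions are smooth in $(\eta,V)$ up to $\eta=0$. At $\eta=0$ the system becomes

$$
BV_t=(af_x,\,bg_x)_x,\qquad B=B_\varepsilon=\begin{pmatrix}1&-\varepsilon\\-\varepsilon&1\end{pmatrix}. \tag{3.2}
$$

In this section we solve (3.2) with coefficients depending on $(x,t)$.

**Theorem 3.1.** *For some $\Lambda\in(0,1)$, the system (3.2) has a smooth solution $(V,a,b)$ of degree $0$ on $\mathbb H$, with $a,b>0$, such that:*

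*(P1) $V_x\ne0$ and $\Delta:=V_t\wedge V_x\ge0$.*

*(P2) $V$ omits the origin. It embeds the boundary circles of $\mathbb A$ as disjoint curves, each winding once around the origin.*

*(P3) Each of the sets $Z_1=\{f_x=0\}$ and $Z_2=\{g_x=0\}$ is the disjoint union of the dilates $D^jK$ of a compact set $K$, and meets every line $t=\mathrm{const}$ at arbitrarily large positive and negative $x$. Also $d(f_x)\neq0$ on $Z_1$ and $d(g_x)\ne0$ on $Z_2$.*

*(P4) There are smooth functions $q$ of degree $-1$ and $w$ of degree $0$ such that, with $X=\partial_t-q\partial_x$,*

$$
XV=0,\qquad (XV)_x=0,\qquad Xw>0\qquad\text{on }\{\Delta=0\}.
$$

The rotation $R(f,g)=(g,-f)$ transforms (3.2) into a system of the same form with $-\varepsilon$ in place of $\varepsilon$. We therefore allow $0<|\varepsilon|<1$ in the next two subsections.

### 3.1. Moving curves

Let $V(s,t)$ be a family of regular plane curves. A flux $\Phi=(F,G)$ is *admissible* if $F/f_s$ and $G/g_s$ extend to smooth positive functions. Suppose that $x(s,t)$ satisfies $x_s>0$ and

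$$
\Phi_s=B(x_sV_t-x_tV_s) \tag{3.3}
$$

for an admissible $\Phi$. Then $V$, as a function of $(x,t)$, solves (3.2) with $a=x_sF/f_s$ and $b=x_sG/g_s$. For given $V$, the equation (3.3) is linear in $(x,\Phi)$, and the admissible fluxes form a convex cone.

On an arc at rest, (3.3) reads

$$
\Phi_s=q\,BV_s,\qquad x_t=-q . \tag{3.4}
$$

An admissible $\Phi$ satisfying the first equation, with $q$ smooth and zero near the ends of the arc, is called a *sliding flux*.

A *connector* is an arc whose tangent stays in one open quadrant $\mathcal Q$ and which contains three disjoint straight pieces with directions $e,e',e$, in this order. We require that $e$ and $e'$ be non-parallel and have slopes of absolute value in $(|\varepsilon|,1/|\varepsilon|)$. Then $Be$ and $Be'$ lie in $\mathcal Q$.

Put $n=f-\varepsilon g$. Fix a smooth function $S$ such that $S(z)/z$ is smooth and positive and $S(z)=\operatorname{sgn}z$ for $|z|\ge|\varepsilon|/2$.

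**Lemma 3.1.** *(a) A compact graph $V=(f(s),s)$ with $|f_s|\ge|\varepsilon|/2$ near its ends carries a sliding flux.*

*(b) Let $\Phi^\pm\in\mathcal Q$ and $|\Phi^\pm|\le K$. A connector carries a sliding flux with end values $\Phi^\pm$ and $|q_s|\le CK$. For fixed $K$, it depends smoothly on $\Phi^\pm$.*

*Proof.* (a) Take $F=S(f_s)$ and $q=F_s/n_s$. This is smooth, since $n_s=f_s-\varepsilon\neq0$ on the support of $F_s$. Obtain $G$ by integrating (3.4) and adding a large constant.

(b) Write $\Phi^+-\Phi^-=d\,Be+d'Be'$, where $|d|,|d'|\le C_0K$. On each straight piece let $q$ be a multiple of a fixed nonnegative bump, so that $\Phi$ changes successively by $C_0K\,Be$, $d'Be'$ and $(d-C_0K)Be$. The two intermediate values are $\Phi^-+C_0K\,Be$ and $\Phi^++(C_0K-d)Be$. Both lie in $\mathcal Q$, so $\Phi$ stays in $\mathcal Q$ by convexity. $\square$

### 3.2. The elementary step

We let a long finger grow out of a monotone arc, so that one side of the finger contains a rotated copy of that arc. All curves in this subsection are graphs $(f(s),s)$. Set

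$$
I=[2.2,3.8],\qquad J=[2.5,3.5],\qquad J'=[2.8,3.4].
$$

Choose smooth functions $f_0\le f_1\le f_2$ on $[2,4]$, depending only on $|\varepsilon|$, as follows.

* $f_0$ takes values in $(-3.1,-2.9)$, $f_0'<0$, and $f_0'=-1$ near $2,\,2.2,\,3.8,\,4$. Its graphs $A^-$ over $[2,2.2]$ and $A^+$ over $[3.8,4]$ are connectors.
* $f_1>f_0$ in the interior of $J$, and $f_1=f_0$ elsewhere. We have $|f_0'|,|f_1'|<|\varepsilon|/2$ on $J$. The only zeros of $f_1'$ are simple ones at $2.7$ and $3.2$. This is possible if $|f_0'|$ is small enough on $J$.
* $f_2=f_1$ outside $J'$, and $f_2'$ has the same simple zeros as $f_1'$ and no others. The graph of $f_2$ contains the arc $R(\operatorname{graph}f_0)=\{(s,-f_0(s)):2\le s\le4\}$. This is possible because that arc is an increasing graph over a subinterval of $(2.9,3.1)$.

**Lemma 3.2.** *Let $\xi\in C^\infty(I)$ with $\xi'>0$, and let $0<\delta\le1$. On $I\times[0,1]$ there are a smooth family $V=(f(s,t),s)$, a continuous function $y$ and an admissible flux $\Phi$ which satisfy (3.3) with $x=y$ and have these properties.*

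*(a) $f(\cdot,0)=f_0$, $f(\cdot,1)=f_2$ and $f_t\ge0$. Moreover $d(f_s)\neq0$ where $f_s=0$.*

*(b) $y$ and $\Phi$ are smooth on each third of the time interval. Near each end of each third, $f$, $\Phi$ and $y_t$ do not depend on $t$. Near the ends of $I$, $y_t=0$.*

*(c) $y(\cdot,0)=\xi$ and $|y_s|+|\Phi|\le C$. Also $y_s>0$ on a neighborhood $\tilde J$ of $J$ independent of $\delta$.*

*(d) $y_s(\cdot,1)\ge c$ on $\tilde J\setminus(-f_0(I))$, and*

$$
y(-f_0(s),1)=\Xi^*(s)+\delta\,\xi^*(s),\qquad 2\le s\le4 .
$$

*Here $\Xi^*$ and $\xi^*$ are smooth and independent of $\delta$ and $\xi$. We have $(\xi^*)'>0$, while $(\Xi^*)'\ge0$ vanishes exactly on $J$.*

*Proof.* We construct the three stages in reverse order. Since $g_s=1$, the second component of (3.3) is solved by integrating in $s$ and adding a large constant to $G$. In the two stages where the curve moves, it is therefore enough to solve

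$$
F_s=y_sn_t-y_tn_s,\qquad F/f_s>0 . \tag{3.5}
$$

*Growth of the finger: $2/3\le t\le1$.* Choose $0<\iota<0.05$ such that $|f_2'|<|\varepsilon|/2$ on $[3.2-\iota,3.2+\iota]$. Let $Y_0$ be a smooth nondecreasing step. If $\varepsilon>0$, it rises from $0$ to $1$ inside $(3.2-\iota,3.2)$. If $\varepsilon<0$, it rises from $-1$ to $0$ inside $(3.2,3.2+\iota)$. Let $\chi\in C_c^\infty((2.75,3.5))$ be nonnegative and equal to $1$ near $J'$.

For every convex combination $f$ of $f_1$ and $f_2$, we have

$$
\chi Y_0\,n_s=\chi Y_0\,(f_s-\varepsilon)\le0,\quad\text{with strict inequality at }s=3.2 .
$$

This is where $\varepsilon\neq0$ is essential. It follows that

$$
\frac1{f_s}\int_{3.2}^s\chi Y_0\,n_s\,ds'\quad\text{is smooth and positive on }[2.75,3.8]. \tag{3.6}
$$

Let $Y_1$ be smooth, with $Y_1'\ge0$ vanishing exactly on $-f_0(J)$. Put

$$
Y=Y_0+c_1(Y_1+\delta s),\qquad f=f_1+\ell(t)(f_2-f_1),
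$$

where $\ell$ increases from $0$ to $1$ and is constant near the ends of the stage. Choose $\varphi(t)>0$ with $\varphi'<0$ and $\varphi(1)=1$, affine near the ends and proportional to $e^{-Kt}$ on the support of $\ell'$. Define

$$
\tilde F(s,t)=\int_{3.2}^s\big(\varphi Y'f_t-\varphi'\chi Yn_s\big)\,ds' .
$$

The function $\tilde F/|\varphi'|$ differs from the integral in (3.6) by a function which vanishes at $3.2$ and is $O(c_1+K^{-1})$ in $C^1$. Fix $c_1$ small and $K$ large, independently of $\delta$. Then $\tilde F/f_s>0$ on $[2.75,3.8]$. For $s\le2.75$, we have $\tilde F=\tilde F(2.75,t)>0$.

Let $\omega(s)$ rise from $-1$ to $1$ inside $(2.65,2.75)$, with a single simple zero at $2.7$. On that interval $n_s$ is nonzero and independent of $t$. Set

$$
F=\omega\tilde F,\qquad y=\varphi\chi Y+Y_2(s)-\frac{\omega'}{n_s}\int_1^t\tilde F(2.75,t')\,dt' .
$$

Here $Y_2=0$ on $J'$, $Y_2'>0$ outside $J'$, and $Y_2'$ is large where $\chi\ne1$. Since $f_t=0$ outside $J'$, (3.5) holds. Moreover $y_s\ge c\delta$ on $I$, and $y_s\geq c$ outside $-f_0(I)$. On $[2.9,3.1]$ we have $y(\cdot,1)=Y$ and $Y_0$ is constant. This gives (d).

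*Creation of the critical points: $1/3\le t\le2/3$.* Let $f=f_0+\ell(t)(f_1-f_0)$, with $\ell$ as before and $\ell'>0$ where $0<\ell<1$. At a zero of $f_s$, either $\ell=1$ and $f_{ss}\ne0$, or $0<\ell<1$ and $f_{st}>0$. In the growth stage the zeros are simple, so (a) holds.

Take $F=c_2\delta S(f_s)$. Then (3.5) becomes the transport equation

$$
y_t-\frac{n_t}{n_s}\,y_s=-\frac{F_s}{n_s}.
$$

Both numerators are supported where $|f_s|\le|\varepsilon|/2$. Hence both quotients are smooth and vanish near the ends of $I$. Solve this equation backward from $t=2/3$. The solution of the homogeneous equation has $y_s\ge c\delta$, and the right side changes $y_s$ by at most $Cc_2\delta$. Thus $y_s>0$ if $c_2$ is small.

*Adjustment of the coordinate: $0\le t\le1/3$.* Let $\chi_1$ have compact support in the interior of $I$ and equal $1$ on a neighborhood $\tilde J$ of $J$. In the two later stages, add to $y$ the function $(1-\chi_1)(\xi-y(\cdot,1/3))$. This does not affect (3.3), because the curve is at rest outside $J$.

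On $[0,1/3]$ keep $f=f_0$, and let $y$ pass affinely from $\xi$ to its value at $t=1/3$. Put $\Phi=\Phi_0-\int_{2.2}^sy_tBV_s\,ds'$. The tangent stays in one open quadrant, so $\Phi$ is admissible when the constant $\Phi_0$ lies far enough inside that quadrant. All upper bounds are independent of $\delta$. $\square$

### 3.3. Iteration and uniform estimates

Let $t_j=-\delta^{2j}/(1-\delta^2)$ for $j\in\mathbb Z$, so that $t_{j+1}-t_j=\delta^{2j}$. During $[t_j,t_{j+1}]$ we perform the elementary step for the parameter $(-1)^j\varepsilon$, rotated by $R^j$. Denote the moving arc by $\Sigma_j$, and put $A_j^\pm=R^jA^\pm$.

At time $t_{j+1}$, the arc $\Sigma_j$ consists of five successive pieces

$$
L_j^-,\quad A_{j+1}^-,\quad \Sigma_{j+1},\quad A_{j+1}^+,\quad L_j^+ .
$$

This defines $L_j^\pm$. Only the middle piece moves again. During step $j$, the whole immersed curve is therefore the chain

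$$
\dots,\ A_{j-1}^-,\ L_{j-1}^-,\ A_j^-,\ \Sigma_j,\ A_j^+,\ L_{j-1}^+,\ A_{j-1}^+,\ \dots
$$

We now define $x$ and the flux on this chain. Let $\Xi_j,\xi_j$ be the functions $\Xi^*,\xi^*$ produced by step $j-1$. They depend only on the parity of $j$. Apply Lemma 3.2 with $\xi=\xi_j$, and on $\Sigma_j$ take

$$
x=\delta^j\Big(\Xi_j(s)+\delta\,y\big(s,\delta^{-2j}(t-t_j)\big)\Big)+\mathrm{const},\qquad\text{with flux }\ \delta^{1-j}R^j\Phi . \tag{3.7}
$$

Since $\Xi_j'=0$ on $J$, (3.3) holds. By (d), the final value of (3.7) on $\Sigma_{j+1}$ is the initial value required by step $j+1$. By (c), $x_s>0$ on $\Sigma_j$ when $\delta$ is small.

On $L_j^\pm$, for $t\ge t_{j+1}$, take $\delta^{-j}$ times the rotated sliding flux of Lemma 3.1(a). On $A_j^\pm$, for $t\ge t_j$, join the fluxes of the two adjacent pieces by Lemma 3.1(b). Here we can use $K=C\delta^{1-j}$ before $t_{j+1}$, and $K=C\delta^{-j}$ afterwards. On these pieces $x$ evolves by (3.4), so that $x_{st}=-q_s$.

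On $L_j^\pm$ we have $x_s\ge c\delta^{j+1}$ at time $t_{j+1}$. Its total change up to $t=0$ is at most

$$
C\delta^{-j}|t_{j+1}|\le C\delta^{j+2}.
$$

On $A_j^\pm$ we have $x_s\ge c\delta^j$ at time $t_j$. Its total change is at most

$$
C\delta^{1-j}\delta^{2j}+C\delta^{-j}|t_{j+1}|\le C\delta^{j+1}.
$$

We fix $\delta$ so small that $x_s$ keeps at least half of these lower bounds.

The flux is smooth along the chain, but it jumps in time at the ends of the stages. Near each such time the whole curve is at rest. On either side, the flux is constant in $t$ and $x$ is affine in $t$. Convolve both in $t$ with an even mollifier whose width is a small multiple of $\delta^{2j}$. This changes them only close to that time. It preserves (3.4), admissibility and $x_s>0$.

Put $\Lambda=\delta^4$. The construction repeats after four steps, with $x$ multiplied by $\Lambda$ up to an additive constant. We translate $x$ so that this constant is zero. Then $|x|\le C\delta^j$ on the pieces with index $j$, and $L_j^\pm$ have $x$-length at least $c\delta^{j+1}$. Hence $x$ maps the chain onto $\mathbb R$ for $t<0$. At $t=0$, it maps the pieces with superscript $\pm$ onto $\{\pm x>0\}$.

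On each resting piece, $x$ is affine in $t$ and the flux is constant for $t$ near $0$. We thus obtain a smooth solution of (3.2) of degree $0$ on $\mathbb H$, with $a,b>0$.

### 3.4. Geometry of the approximate solutions

*Proof of Theorem 3.1.* Property (P1) follows from $f_t\ge0$.

For (P3), note that step $j$ creates critical points of just one component: $f$ for even $j$, and $g$ for odd $j$. After the step, these critical points are one point of $L_j^-$ and one point of $L_j^+$. Their locus up to $t=0$ is compact in $\mathbb H$, and different steps give disjoint loci. Lemma 3.2(a) gives the nondegeneracy.

For (P2), the curve stays in the strips $R^j\{2\le g\le4\}$, so it omits the origin. Let $\mathcal C$ be the graph of $f_2$ over $J$. Remove from it the open arc $\{(s,-f_0(s)):s\in\operatorname{int}J\}$, leaving two disjoint arcs $\mathcal C^\pm$. The boundary curves are $\bigcup_{j=0}^3R^j\mathcal C^\pm$.

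A point of $\mathcal C$ with first coordinate $s\in J$ either equals $(s,-f_0(s))$ or has $g>3.2$. On the other hand, $R\mathcal C=\{(s,-f_2(s)):s\in J\}$, and $f_2>f_0$ in the interior of $J$. Thus $\mathcal C$ meets $R\mathcal C$ only at the endpoints of the latter. Clearly $\mathcal C\cap R^2\mathcal C=\emptyset$. The boundary curves are therefore simple and disjoint. Each $\mathcal C^\pm$ lies in $\{g>0\}$ and joins a point to its image under $R$, so each curve winds once around the origin.

For (P4), let $X$ be the time derivative at fixed $s$, that is, $q=-x_t$. This vector field is smooth, because the parameter is changed only while the curve is at rest. In the rotated frame, $XV=(f_t,0)$ with $f_t\ge0$. Hence $XV$ and $(XV)_x$ vanish on $\{\Delta=0\}$.

Consider an integral curve of $X$. Every point of $A_j^\pm$ and $\Sigma_j$ was moved during step $j-1$. Consequently, backward in time the integral curve reaches $\{\Delta>0\}$. Forward in time, it either reaches $\{\Delta>0\}$, or eventually stays on a resting piece and reaches $t=0$ at some $x\ne0$.

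Given a point of $\{\Delta=0\}$, take a thin flow box around such a compact segment through it. Multiply a nonnegative transversal bump by a function of $t$. Choose this function strictly increasing at the given point, and nondecreasing except where it is cut off inside $\{\Delta>0\}$. No cutoff is needed at $t=0$. The product has compact support in $\mathbb H$. Its $X$-derivative is nonnegative on $\{\Delta=0\}$ and positive near the given point. Since $\mathbb A$ is compact, the sum of finitely many such products and all their dilates gives $w$. $\square$

## 4. Finite time blow-up

We denote the solution of Theorem 3.1 by $(V^0,a^0,b^0)$, and put $U^0=BV^0$ and $Z=Z_1\cup Z_2$. For a function of a given degree, $O(\eta)$ refers to all derivatives on compact subsets of $\mathbb H$. We shrink $\mathcal U$ to a ball on whose closure (2.1) holds.

### 4.1. Exact self-similar solutions

**Lemma 4.1.** *Let $U=U^0+O(\eta)$ have degree $0$, with $\eta$ small. For every smooth $d$ of degree $-1$, there is a smooth $\phi$ of degree $1$ with*

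$$
\phi_x\wedge U_x=d .
$$

*If $d=O(\eta)$, then $\phi=O(\eta)$. If $d$ vanishes on a neighborhood of $Z$ independent of $\eta$, then so does $\phi$, on a possibly smaller one.*

*Proof.* Given $(x_0,t_0)\in\mathbb H$, we can find $x_1\neq x_0$ such that $U^0_{xx}\wedge U^0_x\ne0$ at $(x_1,t_0)$. We can also arrange that the segment between the two points lies in $\mathbb H$, and avoids $Z$ if $(x_0,t_0)\notin Z$. Indeed, on an interval between consecutive points of $Z$, the vector $V_x^0$ is parallel to an axis at the ends but not inside. Its direction is therefore not constant.

By a partition of unity on $\mathbb A$ and summation over dilates, it suffices to treat $d$ supported near $(x_0,t_0)$. Choose a smooth vector $e$ with $e\wedge U_x=1$. Let $\tilde\phi$ be the $x$-primitive of the product $d\,e$ which vanishes on the side of $x_0$ opposite to $x_1$. Let $\chi(x)$ equal $1$ on the side of $x_1$ containing $x_0$, and fall to $0$ in a small neighborhood of $x_1$. Then

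$$
\phi=\chi\tilde\phi-\frac{\chi'\,\tilde\phi\wedge U_x}{U_{xx}\wedge U_x}\,U_x
$$

solves the equation and is supported near the segment. $\square$

We first perturb $V^0$ to an embedding of $\mathbb A$. We then restore the form of the flux by changing the coordinate $x$, which preserves the embedding.

**The embedding.** Since $\mathbb H$ is simply connected, there is $\psi^0$ with $\psi^0_x=U^0$ and $\psi_t^0=(a^0f^0_x,b^0g^0_x)$. After adding a constant, it has degree $1$. By Lemma 4.1, choose $\phi^0$ with $\phi^0_x\wedge U^0_x=w|U^0_x|$. Set

$$
\psi=\psi^0+\eta\phi^0,\qquad U=\psi_x,\qquad V=(f,g)=(N^\eta)^{-1}(U)=V^0+O(\eta).
$$

Then

$$
U_t\wedge U_x=(1-\varepsilon^2)\Delta+\eta\,\big(\phi^0_{xt}\wedge U^0_x+U_t^0\wedge\phi^0_{xx}\big)+O(\eta^2).
$$

On $\{\Delta=0\}$, (P4) gives $U_t^0=qU^0_x$ and $XU_x^0=q_xU^0_x$. In particular $X(U_x^0/|U_x^0|)=0$ there. On that set the coefficient of $\eta$ is thus

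$$
(X\phi^0_x)\wedge U_x^0=|U_x^0|\,Xw>0 .
$$

By compactness, $V$ is a local diffeomorphism on all of $\mathbb A$ for small $\eta>0$. It still satisfies (P2).

The number of preimages of a point outside $V(\partial\mathbb A)$ is the absolute value of the winding number of $V(\partial\mathbb A)$ about it. The two boundary curves are simple, surround the origin, and are homotopic in the punctured plane. With their boundary orientations, they therefore contribute with opposite signs, and this number is at most $1$. If an interior point had the same image as another point, an open set of values would be taken twice. Hence $V$ embeds $\mathbb A$.

**The flux.** Define the residual

$$
r=\psi_t-a^0f_x\,(1,H^\eta)-b^0g_x\,(0,1)=O(\eta).
$$

Let $\omega_1=(1,0)$ and $\omega_2=(-H^\eta,1)$ be the basis dual to $(1,H^\eta)$, $(0,1)$. We claim that there are a vector $\phi$ and a scalar $y$, of degree $1$ and of size $O(\eta)$, such that

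$$
\phi_x=yU_x\ \text{ on }\mathbb H,\qquad \omega_i\cdot(r+yU_t-\phi_t)=0\ \text{ near }Z_i\quad(i=1,2). \tag{4.1}
$$

The neighborhoods here are independent of $\eta$.

Let $K$ be the compact set generating $Z_i$ in (P3), and write $\omega=\omega_i$. On $K$, at $\eta=0$, the quantity $\omega\cdot U_x$ equals $-\varepsilon g^0_x$ if $i=1$ and $-\varepsilon f_x^0$ if $i=2$. It is therefore nonzero on a fixed neighborhood of $K$. There we write

$$
\phi=\phi_1\frac{U_x}{\omega\cdot U_x}+\phi_2\,\omega^\perp,\qquad y=\frac{\omega\cdot\phi_x}{\omega\cdot U_x}.
$$

Then (4.1) becomes

$$
\partial_t\phi_1-\frac{\omega\cdot U_t}{\omega\cdot U_x}\,\partial_x\phi_1=l_1(\phi_1,\phi_2)+\omega\cdot r,\qquad \partial_x\phi_2=l_2(\phi_1,\phi_2), \tag{4.2}
$$

where $l_1,l_2$ are linear forms with smooth coefficients, bounded uniformly in $\eta$.

Cut off the transport speed, the $l_i$ and the source outside a smaller neighborhood of $K$. Require $\phi_1=0$ for very negative $t$, and $\phi_2=0$ for very negative $x$. The second equation expresses $\phi_2$ as a Volterra integral of $\phi_1$. The first is then a linear transport equation with a bounded integral term. Picard iteration along its characteristics gives a smooth solution of size $O(\eta)$.

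Let $\chi$ be a fixed cutoff equal to $1$ near $K$, supported away from $Z\setminus K$ and where (4.2) was not modified. The defect $(\chi\phi)_x\wedge U_x=\chi_x\,\phi\wedge U_x$ vanishes near $Z$. Sum the functions $\Lambda^{-j}(\chi\phi)\circ D^j$ over $j$ and over $i=1,2$, and remove the total defect by Lemma 4.1. This does not change the sum near $Z$, and (4.1) follows.

Now put $\tilde x=x+y$ and $\tilde\Phi=\psi_t+yU_t-\phi_t$. For small $\eta$, the map $(x,t)\mapsto(\tilde x,t)$ is a diffeomorphism of $\mathbb H$ commuting with $D$. By (4.1),

$$
U\,d\tilde x+\tilde\Phi\,dt=d(\psi+yU-\phi).
$$

Thus $U_t=\tilde\Phi_{\tilde x}$ in the coordinates $(\tilde x,t)$. With $\tilde r=r+yU_t-\phi_t$, we have

$$
\tilde\Phi=af_{\tilde x}\,(1,H^\eta)+bg_{\tilde x}\,(0,1),
$$

where

$$
a=(1+y_x)\Big(a^0+\frac{\omega_1\cdot\tilde r}{f_x}\Big),\qquad b=(1+y_x)\Big(b^0+\frac{\omega_2\cdot\tilde r}{g_x}\Big).
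$$

The numerators vanish on fixed neighborhoods of $Z_1$ and $Z_2$. Outside these neighborhoods, $\varrho|f_x|$ and $\varrho|g_x|$, respectively, are bounded below. Both quotients are therefore $O(\eta)$. Hence $a,b$ are smooth, positive and of degree $0$, and (3.1) holds exactly.

Fix $\eta$ small, and let $v^\sharp$ be the corresponding function of $(\tilde x,t)$. It embeds $\mathbb A$ in $\mathcal U$. Consequently, $m=c_{11}a$ and $\kappa=c_{22}b$ are smooth positive functions of the state on the closed annulus $v^\sharp(\mathbb A)$. We extend them so that they agree with the given law outside $\mathcal U$. In view of (P2), this proves Theorem 2.1(i). By (P3), the zero sets of $p^\sharp_x$ and $\theta^\sharp_x$ are nowhere dense.

### 4.2. The linearized system

We use the following standard facts [8]. Consider a linear system $z_t=\mathcal Az_{xx}+\mathcal A_1z_x+\mathcal A_2z+r$ whose coefficients are smooth with bounded derivatives, and whose leading matrix has eigenvalues in a compact subset of $(0,\infty)$. For $r\in L^4$ and zero initial data, the Cauchy and Neumann problems on a finite time interval have solutions with $\|z\|_{W^{2,1}_4}\le C\|r\|_{L^4}$. The local Schauder estimates hold up to the final time. Finally, $z$ and $z_x$ are Hölder continuous when $z\in W_4^{2,1}$.

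Let $v^\sharp$ be any solution as in Theorem 2.1(i). Solve (1.1), with $Q=0$, for $v_t$, and linearize at $v^\sharp$. This gives

$$
Lz=z_t-\mathcal A(v^\sharp)z_{xx}-\mathcal A_1z_x-\mathcal A_2z,
$$

where $\mathcal A_i$ has degree $-i$. Thus $\varrho^2L$ commutes with $D$. Put $O=\{\Lambda\le\varrho<1\}$ and $O'=\{\Lambda^2<\varrho<\Lambda^{-1}\}$, and define

$$
\|r\|_{0,\nu}=\sup_{j\in\mathbb Z}\Lambda^{-j\nu}\|r\circ D^j\|_{L^4(O)},\qquad \|z\|_{2,\nu}=\sup_{j\in\mathbb Z}\Lambda^{-j\nu}\|z\circ D^j\|_{W^{2,1}_4(O')} .
$$

Then $|z|+\varrho|z_x|\le C\|z\|_{2,\nu}\,\varrho^\nu$.

**Lemma 4.2.** *For some $\nu\in(0,1)$, the operator $\varrho^2L$ has a right inverse which is bounded from $\|\cdot\|_{0,\nu}$ to $\|\cdot\|_{2,\nu}$. On functions of degree $0$, with the norms for $\nu=0$, its range is closed and has finite codimension.*

*Proof.* Modify $L$ in $\{\varrho<\Lambda^3\}$ by a convex combination with the heat operator, so that its coefficients become smooth at the origin. For $r\in L^4(O)$, extended by zero, solve the modified equation with right side $\varrho^{-2}r$ and with $z=0$ for $t\le-1$. Conjugation by the weight $e^{\sqrt{1+x^2}}$ shows that $e^{\sqrt{1+x^2}}z$ is bounded in $W_4^{2,1}$.

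Let $Pr$ be $z$ multiplied by a cutoff equal to $1$ on $\{\Lambda^2\le\varrho\le R_0\}$ and supported in $\{\Lambda^3\le\varrho\le2R_0\}$. Then $\varrho^2LPr=r+Kr$. The operator $K$ involves only $z$ and $z_x$, so it is compact.

Put $K_ir=((Kr)\circ D^i)|_O$. The inner cutoff contributes $K_2$, which does not depend on $R_0$. The outer cutoff contributes a bounded number of terms, with $\Lambda^i$ comparable to $R_0$ and $\|K_i\|\le Ce^{-R_0/2}$.

For a general $r$, let $r_j=(r\circ D^j)|_O$ and $\mathcal Pr=\sum_j(Pr_j)\circ D^{-j}$. Then

$$
(\varrho^2L\,\mathcal Pr)_j=r_j+\sum_iK_ir_{j-i}. \tag{4.3}
$$

The symbol of this convolution is $\mathcal K(\zeta)=\mathrm{Id}+\sum_iK_i\zeta^i$. Fix $\zeta_0>0$ with $\|K_2\|\zeta_0^2<1/2$. For the outer terms, $\zeta_0^i$ grows only like a power of $R_0$. Hence $\mathcal K(\zeta_0)$ is invertible when $R_0$ is large.

By the analytic Fredholm theorem, $\mathcal K$ is invertible outside a discrete subset of $\mathbb C\setminus\{0\}$. Choose $\nu\in(0,1)$ such that the circle $|\zeta|=\Lambda^{-\nu}$ avoids this set. On that circle $\mathcal K^{-1}=\sum_iN_i\zeta^i$, with real operators $N_i$ and $\sum_i\|N_i\|\Lambda^{-i\nu}<\infty$. Convolution with $(N_i)$, followed by $\mathcal P$, is the required right inverse.

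On functions of degree $0$, (4.3) is the Fredholm operator $\mathcal K(1)$. This gives the second assertion. $\square$

### 4.3. Analytic material laws

Let $v^\sharp$ and $\mu^\sharp=(\ln m,\ln\kappa)$ be as in Section 4.1, and put $W=(M,E)$. For $v\in W^{2,1}_{4,\mathrm{loc}}$ of degree $0$ and $\mu\in C^3(\overline{\mathcal U})^2$, set

$$
\mathcal F(v,\mu)=\varrho^2\Big[W(v)_t-\big(e^{\mu_1(v)}p_x\,(1,h)+e^{\mu_2(v)}\theta_x\,(0,1)\big)_x\Big].
$$

Near its zero $(v^\sharp,\mu^\sharp)$, this is a $C^1$ map into the $L^4_{\mathrm{loc}}$ functions of degree $0$. By Lemma 4.2, the range of $\partial_v\mathcal F=W'(v^\sharp)\varrho^2L$ is closed and has finite codimension. We claim that polynomial variations of $\mu$ supply the missing directions.

Suppose that a functional annihilates this range and all these variations. It lifts to a function $\phi$ of degree $-1$ on $\mathbb H$ which solves the adjoint parabolic system in the sense of distributions. Hence $\phi$ is smooth for $t<0$.

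Polynomials are dense in $C^3$, and $v^\sharp$ embeds $\mathbb A$. The variations of $\mu_i(v^\sharp)$ therefore approximate arbitrary smooth functions of degree $0$. Integrating by parts, we find

$$
p_x^\sharp\ \phi_x\cdot(1,h)=0,\qquad \theta^\sharp_x\ \phi_x\cdot(0,1)=0 .
$$

The zero sets of $p_x^\sharp$ and $\theta_x^\sharp$ are nowhere dense, so $\phi_x=0$. The adjoint equation then gives $\phi_t=0$. A constant of degree $-1$ is zero, which proves the claim.

There is thus a finite-dimensional space $\mathcal E$ of pairs of polynomials such that $(v,e)\mapsto\mathcal F(v,\mu^\sharp+e)$, with $e\in\mathcal E$, has a surjective derivative at $(v^\sharp,0)$. Let $\mu'$ be a pair of polynomials sufficiently close to $\mu^\sharp$. By the implicit function theorem for surjective derivatives, the equation $\mathcal F(v,\mu'+e)=0$ has a solution close to $(v^\sharp,0)$.

This $v$ is smooth on $\mathbb H$ by the Schauder estimates, and it is uniformly close to $v^\sharp$. Hence Theorem 2.1(i) also holds for a law with polynomial $\ln m$ and $\ln\kappa$.

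### 4.4. The initial-boundary value problem

We now show that (i) implies (ii), for either choice of the law. After a translation, we work on $Q_\tau=(-\frac12,\frac12)\times(-\tau,0)$ with $\tau$ small.

First we simplify the boundary conditions. Let $\tilde b(x,v)$ be smooth, equal to $b^i(v)$ at the respective endpoints, and zero outside two thin boundary layers. Let $\Psi(x,u)$ solve $\Psi_x=\tilde b(x,\Psi)$ with $\Psi(0,u)=u$. Then $\Psi(x,\cdot)$ is close to the identity, and equals it for $|x|\le1/4$. The substitution $v=\Psi(x,u)$ turns the problem into

$$
\mathcal N(u):=u_t-\hat{\mathcal A}(x,u)u_{xx}-\hat{\mathcal B}(x,u,u_x)=\hat Q(x,u),\qquad u_x(\pm\tfrac12,t)=0 . \tag{4.4}
$$

Here $\hat{\mathcal A}$ is similar to $\mathcal A$, and $\hat Q$ comes from $Q$.

Let $u^0(x,t)=v^\sharp(\xi(x),t)$, where $\xi$ is smooth and nondecreasing, $\xi(x)=x$ for $|x|\le1/4$, and $\xi$ is constant near $\pm\frac12$. Then $\mathcal N(u^0)$ is bounded and vanishes for $|x|\le1/4$. The linearization $\hat L$ of $\mathcal N$ at $u^0$ equals $L$ there.

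On $Q_\tau$, let $\|r\|$ be the norm $\|\cdot\|_{0,\nu}$ of the extension of $r$ by zero. For $z$ satisfying the Neumann condition, put

$$
\|z\|_*=\sup\varrho^{-\nu}(|z|+\varrho|z_x|)+\|\varrho^2z_t\|+\|\varrho^2z_{xx}\| .
$$

We claim that $\varrho^2\hat L$ has a right inverse which is bounded in these norms, uniformly for small $\tau$.

Given $r$, let $z_1$ be the solution from Lemma 4.2. Let $\chi_1(x)$ equal $1$ for $|x|\le1/5$ and vanish for $|x|\ge1/4$. The function $r'=\varrho^{-2}r-\hat L(\chi_1z_1)$ is supported in $\{|x|\ge1/5\}$ and satisfies $\|r'\|_{L^4}\le C\|r\|$.

Solve $\hat Lz_2=r'$ on $\{1/20<|x|<1/2\}$, with Neumann conditions and zero initial data. Extension by zero to earlier times shows that

$$
\|z_2\|_{W^{2,1}_4}+\sup(|z_2|+|z_{2,x}|)\le C\|r\|,
$$

uniformly in $\tau$. Let $\chi_2(x)$ equal $1$ for $|x|\ge1/5$ and vanish for $|x|\le1/10$. Then $z=\chi_1z_1+\chi_2z_2$ satisfies

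$$
\|z\|_*\le C\|r\|,\qquad \|\varrho^2\hat Lz-r\|\le C\tau^{1/4}\|r\| .
$$

A Neumann series proves the claim.

With $u=u^0+z$, the equation (4.4) reads

$$
\hat Lz=-\mathcal N(u^0)+\hat Q(x,u^0+z)-\big[\mathcal N(u^0+z)-\mathcal N(u^0)-\hat Lz\big].
$$

Since $\nu<2$, we have $\|\varrho^2\mathbf 1_{Q_\tau}\|\to0$ as $\tau\to0$. After multiplication by $\varrho^2$, the first two terms on the right therefore have size and Lipschitz constant $o(1)$. The bracket has Lipschitz constant $O(\|z\|_*)$, because $\varrho|u^0_x|+\varrho^2|u_{xx}^0|\le C$ and $\varrho^\nu\le C$ on $Q_\tau$.

For small $\tau$, the contraction principle gives a solution with $\|z\|_*$ as small as we wish. Then $v=\Psi(x,u^0+z)$ takes values in a compact subset of $\mathcal U$. By the Schauder estimates it is smooth for $-\tau<t<0$, up to the lateral boundary. It is continuous up to $t=0$ away from the origin, and $|v-v^\sharp|\le C\varrho^\nu$.

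Both components of $v^\sharp(\cdot,0)$ are nonconstant and periodic in $\ln|x|$ on each half-line. Hence neither component of $v(\cdot,0)$ has a one-sided limit at $0$. Starting at $t=-\tau/2$, we obtain (ii) with $T=\tau/2$. The proof of Theorem 2.1 is complete. $\square$

### 4.5. The textile model

*Proof of Theorem 2.2.* For (1.2) we have $M=p/\theta$, $E=p+\sigma\theta$ and $h=\gamma\theta$. Therefore

$$
(c_{ij})=\begin{pmatrix}1/\theta&-\rho/\theta\\ 1-\gamma&\sigma+\gamma\rho\end{pmatrix},\qquad \frac{c_{12}c_{21}}{c_{11}c_{22}}=\frac{(\gamma-1)\rho}{\sigma+\gamma\rho}.
$$

If $\gamma>1$, then (2.1) holds at every state, and (a) follows from Theorem 2.1.

Let $\gamma=1$, and put $F=k\rho(\rho\theta)_x$. As in [11], subtracting $\theta$ times the mass equation from the energy equation gives

$$
(\rho+\sigma)\theta_t=F\theta_x+(\kappa\theta_x)_x+(\lambda+\theta)\Gamma .
$$

Introduce the coordinate $y=\int_0^x(\rho+\sigma)\,dx'$. Then $y_t=F+d$, where $d=-F(0,t)-\int_0^x\Gamma\,dx'$ is bounded by (1.3). In the variables $(y,t)$,

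$$
\theta_t+d\,\theta_y=\big(\kappa(\rho+\sigma)\theta_y\big)_y+\frac{(\lambda+\theta)\Gamma}{\rho+\sigma},\qquad 0<y<y(1,t).
$$

This is a scalar uniformly parabolic equation with bounded coefficients and a bounded source. The endpoint $y(1,t)$ is Lipschitz in $t$, again by (1.3). The interior De Giorgi–Nash estimate [8, Chapter III, §10] thus bounds a Hölder norm of $\theta$ uniformly up to $T$. Since $x\mapsto y$ is uniformly bi-Lipschitz, (b) follows. $\square$
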